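\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{indentfirst,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\remark}{\medskip\par\noindent{\bf Remark.~~}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\AR}{\mathrm{AR}}

\begin{document}

\title{The anti-Ramsey problem for\\ properly colored cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n\geq k\geq 4$, we find the largest number of colors in an edge coloring of $K_n$ with no properly colored cycle of length $k$. This proves a 1996 conjecture of Manoussakis, Spyratos, Tuza and Voigt, in the exact form stated by Fang, Gy\H{o}ri and Xiao. We also solve the corresponding problem for paths for all $n$.
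\end{abstract}

\section{Introduction}

An edge-colored graph is {\it properly colored}, or {\it PC}, if no two edges with a common end have the same color. For a graph $H$, let $\pr(n,H)$ be the largest number of colors that can be used on the edges of $K_n$ without creating a PC copy of $H$. Forbidding only the rainbow copies gives the anti-Ramsey number $\AR(n,H)$ of Erd\H{o}s, Simonovits and S\'os \cite{ESS}, so $\pr(n,H)\leq\AR(n,H)$.

The study of $\pr(n,H)$ was started by Manoussakis, Spyratos, Tuza and Voigt \cite{MSTV}, who made a conjecture on the number of colors that forces a long PC cycle. Two colorings compete for the cycle $C_k$. For the first, start with a rainbow $K_{k-1}$ and add the other vertices one at a time, joining each to all earlier vertices in a color of its own. For the second, write $k-1=3s+r$ with $0\leq r\leq 2$. Give distinct colors to all edges meeting a set $S$ of $s$ vertices, list the other vertices as $u_1,\ldots,u_{n-s}$, and use $r+1$ further colors by giving $u_iu_j$ the color $\min\{i,j,r+1\}$. We call this coloring $Q(n,s,r)$. Fang, Gy\H{o}ri and Xiao \cite[Conjecture 2]{FGX} adjusted the formula proposed in \cite{MSTV} and stated the conjecture in its exact form: one of these two colorings is always optimal.

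The conjecture was verified for $n=k$ in \cite{MSTV}, for $k=4$ by Li, Broersma and Zhang \cite{LBZ} and by Xu, Magnant and Zhang \cite{XMZ}, and for $k=5,6$ in \cite{FGX}. In all these cases the first coloring is optimal. For $k\geq 7$ we know of no earlier proof, even for large $n$. The theorem of Montellano-Ballesteros and Neumann-Lara \cite{MN} on $\AR(n,C_k)$ gives an upper bound of about $kn/2$, while the conjectured value is about $kn/3$. For the path $P_k$ on $k$ vertices, $\pr(n,P_k)$ was determined in \cite{MSTV} when $n=k$ is large, and in \cite{FGX} when $k\leq 6$ and when $k\geq 27$ and $n\geq 2k^3$.

We prove the conjecture in full, and we settle the remaining cases for paths.

\begin{theorem}\label{THM:cycle}
Let $n\geq k\geq 4$ and $k-1=3s+r$, where $0\leq r\leq 2$. Then
$$\pr(n,C_k)=\max\left\{\binom{k-1}{2}+n-k+1,\ sn-\binom{s+1}{2}+1+r\right\}.$$
\end{theorem}

\begin{theorem}\label{THM:path}
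Let $n\geq k\geq 6$ and $k=3s+r$, where $0\leq r\leq 2$. Then
$$\pr(n,P_k)=\max\left\{\binom{k-3}{2}+1,\ (s-1)n-\binom{s}{2}+1+r\right\}.$$
\end{theorem}

Our proof resembles Yuan's determination of $\AR(n,P_k)$ \cite{Yuan}. His idea is that an exact coloring result for every $n$ can be deduced from a stability theorem which holds for every $n$. Exchange arguments bring all the colors into one structure, stability leaves only the two ends of a one-parameter family of configurations, and the end near a clique is handled by deleting vertices. Yuan applies the stability theorems of F\"uredi, Kostochka, Luo and Verstra\"ete \cite{FKV,FKLV} to a graph with one edge of each color. In our problem such a graph is in general too sparse for those theorems. So our main task is to prove a stability theorem for the colorings themselves (Theorem~\ref{THM:stability}), again with no assumption that $n$ is large.

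\section{Notation and basic lemmas}

Throughout, $K$ is a complete graph on $n$ vertices with an edge coloring $c$. For a subgraph $H$, we write $c(H)$ for the set of colors on its edges. An edge {\it meets} $H$ if it has an end in $V(H)$. A {\it representing graph} of $H$ is a spanning subgraph of $H$ with exactly one edge of each color in $c(H)$. A color of $K$ is {\it private} to a vertex $v$ if every edge of that color contains $v$. Thus the colors lost by deleting $v$ are exactly its private colors. Such colors are called saturated in \cite{FNXZ} and starred in \cite{FGX}, where vertices with at most one of them are deleted in the proofs for $k\leq 6$.

For $n\geq \ell\geq 3a$, let $G(n,\ell,a)$ be the graph obtained from $K_{\ell-2a}$ by adding $n-\ell+2a$ vertices, all joined to the same $a$ vertices of the clique. These graphs go back to Kopylov \cite{Kopylov}; in the notation of \cite{Yuan}, $G(n,\ell,a)=H(n,\ell-a,a)$. The number of edges of $G(n,\ell,a)$ is
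$$g(n,\ell,a)=\binom{\ell-2a}{2}+a(n-\ell+2a).$$
For $\ell=3s+r$ with $0\leq r\leq 2$, put
$$b(n,\ell)=sn-\binom{s+1}{2}+1+r.$$
The next lemma collects the calculations that we need. It is proved in Appendix~A.

\begin{lemma}\label{Lem:calc}
Let $\ell=3s+r$ with $s\geq 1$ and $0\leq r\leq 2$.\\
(a) If $3a\leq m\leq \ell$, then $g(n,m,a)\leq g(n,\ell,a)$.\\
(b) The difference $b(n,\ell)-g(n,\ell,s)$ is $1$ if $r=0$, and is $2$ otherwise.\\
(c) If $2\leq a<s$, then $g(n,\ell,a)+2a+1\leq\max\{g(n,\ell,1)+1,b(n,\ell)\}$.
\end{lemma}

Our stability theorem, proved in Section 3, is as follows.

\begin{theorem}\label{THM:stability}
Let $n>\ell\geq 3$, $s=\lfloor \ell/3\rfloor$ and $d\geq 2$. Suppose that $K$ has no PC $C_{\ell+1}$ and that every vertex has at least $d$ private colors. Then $d\leq s$, and either\\
(a) $|c(K)|\leq b(n,\ell)$, or\\
(b) $|c(K)|\leq g(n,\ell,a)+2a+1$ for some $a$ with $d\leq a<s$.
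\end{theorem}

\remark Color $G(n,\ell,a)$ with distinct colors and its complement with one more color. Every vertex has at least $a$ private colors. A PC cycle contains at most $2a$ vertices outside the clique, so its length is at most $\ell$. This coloring has $g(n,\ell,a)+1$ colors, which is within $2a$ of the bound in (b).

\medskip

From here through Corollary~\ref{Coro:good}, we fix $m\geq 3$ and {\it assume that $K$ has no PC cycle of length $m+1$}. A {\it pair} $(C,w)$ consists of a PC cycle $C$ of length $m$ and a vertex $w\notin V(C)$. We orient $C$, and write $v^+$ and $v^-$ for the successor and the predecessor of $v$, and $v^{+i}$ and $v^{-i}$ for their iterates. A color is {\it new} for $(C,w)$ if it appears on an edge from $w$ to $C$ but not on $C$. Let $\nu(C,w)$ be the number of new colors. With respect to $w$, a vertex $v$ of $C$ is
\begin{itemize}
\item {\it forward} if $c(wv)=c(vv^+)$,
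\item {\it backward} if $c(wv)=c(vv^-)$,
\item {\it new} if $c(wv)$ is a new color.
\end{itemize}
A vertex has at most one of these types, and it may have none. Reversing $C$ interchanges forward and backward.

The first lemma is a colored form of the classical insertion and crossing arguments for long cycles. Insertions as in (a) were used for paths in \cite{FGX}, following Simonovits and S\'os \cite{SS}.

\begin{lemma}\label{Lem:exchange}
Let $(C,w)$ be a pair, and let $u,v\in V(C)$ satisfy $c(wu)\neq c(wv)$.\\
(a) If $v=u^+$, then $u$ is backward or $v$ is forward.\\
(b) If neither $u$ nor $v$ is backward, then $c(u^+v^+)\in\{c(u^+u^{+2}),c(v^+v^{+2})\}$.\\
(c) If neither $u$ nor $v$ is forward, then $c(u^-v^-)\in\{c(u^-u^{-2}),c(v^-v^{-2})\}$.
\end{lemma}

\begin{proof}
If (a) fails, then inserting $w$ between $u$ and $v$ gives a PC $C_{m+1}$. Part (b) is trivial when $u$ and $v$ are consecutive. If they are not consecutive and (b) fails, then replacing the edges $uu^+$ and $vv^+$ by $uw$, $wv$ and $u^+v^+$ gives a PC $C_{m+1}$. Part (c) follows by reversing $C$.
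\end{proof}

The second lemma shows that a color lying entirely outside $C$ forces a rigid pattern.

\begin{lemma}\label{Lem:rigid}
Let $C$ be a PC cycle of length $m$, and let $xy$ be an edge whose color appears on no edge meeting $C$. Then every vertex of $C$ is forward or backward for $x$. Moreover, $v$ is forward for $x$ if and only if $v^{+2}$ is forward for $y$.
\end{lemma}

\begin{proof}
For $v\in V(C)$, replace the path $vv^+v^{+2}$ by $vxyv^{+2}$. The resulting cycle has length $m+1$ and is properly colored at $x$ and at $y$. Hence
\begin{equation}\label{eq:alternative}
v\mbox{ is backward for }x,\quad\mbox{or}\quad v^{+2}\mbox{ is forward for }y.
\end{equation}
Let $F_x$ and $B_x$ be the numbers of forward and backward vertices for $x$, and define $F_y$ and $B_y$ in the same way. Then $B_x+F_y\geq m$ by (\ref{eq:alternative}), and $B_y+F_x\geq m$ by symmetry. Since $F_x+B_x\leq m$ and $F_y+B_y\leq m$, all four inequalities are equalities. Thus every vertex is forward or backward for $x$, and exactly one alternative in (\ref{eq:alternative}) holds for each $v$. The lemma follows.
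\end{proof}

\section{Proof of Theorem~\ref{THM:stability}}

Call a pair $(C,w)$ {\it mixed} if $\nu(C,w)\geq 1$ and the edges from $w$ to $C$ do not all have the same color. Every pair with $\nu(C,w)\geq 2$ is mixed. We first find vertices of $C$ which can be exchanged with $w$.

Let $(C,w)$ be mixed. By Lemma~\ref{Lem:exchange}(a), two consecutive new vertices are joined to $w$ in the same color. So not all vertices of $C$ are new. The maximal intervals of new vertices on $C$ are the {\it blocks}, and the intervals between them are the {\it gaps}. All edges from $w$ to a given block have one color, which we call the color of the block. Hence there are at least $\nu(C,w)$ blocks, and equally many gaps as blocks. By Lemma~\ref{Lem:exchange}(a) again, each gap begins with a forward vertex and ends with a backward vertex. In particular each gap has at least two vertices, and
\begin{equation}\label{eq:third}
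3\nu(C,w)\leq m.
\end{equation}

In a gap, let $p$ be the last vertex of the longest initial segment of forward vertices, and let $q$ be the first vertex of the longest final segment of backward vertices. We call $p$ the {\it left leaf} and $q$ the {\it right leaf} of the gap. Note that $p$ comes strictly before $q$. Since $p$ is not backward and $p^+$ is not forward, Lemma~\ref{Lem:exchange}(a) gives $c(wp^+)=c(wp)=c(pp^+)$. So $p^+$ is backward, and symmetrically $q^-$ is forward. The {\it outer neighbor} of $p$ is $p^-$, and that of $q$ is $q^+$. A leaf is {\it tight} if its outer neighbor is new, and {\it loose} otherwise. For every leaf $x$,
\begin{equation}\label{eq:leaf}
x^-\mbox{ is new or forward,}\qquad x^+\mbox{ is new or backward.}
\end{equation}
Here $x^-$ is new only if $x$ is a tight left leaf, and $x^+$ is new only if $x$ is a tight right leaf.

It follows that $c(wx^-)\neq c(wx^+)$: either exactly one of these colors is new, or they equal $c(x^-x)$ and $c(xx^+)$. Together with (\ref{eq:leaf}), this shows that the cycle $C_x$ obtained from $C$ by putting $w$ in the place of $x$ is PC. Thus $(C_x,x)$ is a pair. Every color of $C_x$ lies in $c(C)$ or is new for $(C,w)$.

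\begin{definition}
{\rm A mixed pair $(C,w)$ with $\nu(C,w)=a$ is {\it good} if every color of $K$ appears on an edge meeting $C$, if $\nu(C,w')\leq a$ for every $w'\notin V(C)$, and if $\nu(C_x,x)\leq a$ for every leaf $x$.}
\end{definition}

Let $(C,w)$ be a good pair with $\nu(C,w)=a$. Choose $a$ blocks of distinct colors. For each of them take the left leaf of the following gap and the right leaf of the preceding gap. This gives a set $L$ of $2a$ distinct leaves. Put
$$U=V(C)\setminus L,\qquad \Gamma_x=\{c(x^-x),c(xx^+)\},\qquad \Gamma=\bigcup_{x\in L}\Gamma_x.$$
For $x\in L$, let $N_x$ be the set of colors on edges from $x$ to $V(C)\setminus\{x\}$ which are neither in $c(C)$ nor new for $(C,w)$. All these colors are new for $(C_x,x)$, so $|N_x|\leq a$. Let $R$ be the set of colors which are new for $(C,w')$ for some $w'\notin V(C)$. Every color appears on an edge meeting $C$, and $c(C)\subseteq c(K[U])\cup\Gamma$. Hence
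\begin{equation}\label{eq:cover}
c(K)=c(K[U])\cup\Gamma\cup R\cup\bigcup_{x\in L}N_x,
\end{equation}
and so
\begin{equation}\label{eq:count}
|c(K)|\leq\binom{m-2a}{2}+|\Gamma|+a(n-m)+\sum_{x\in L}|N_x|.
\end{equation}

\begin{lemma}\label{Lem:count}
For a good pair with $a$ new colors, the sets $\Gamma_x$ with $x\in L$ pairwise intersect. Consequently $|\Gamma|\leq 2a+1$ and $|c(K)|\leq g(n,m,a)+2a+1$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_x\cap\Gamma_y=\emptyset$. By (\ref{eq:leaf}), the color $c(wx^-)$ is new or lies in $\Gamma_x$, and $c(wy^-)$ is new or lies in $\Gamma_y$. If both are new, then they are the colors of two different chosen blocks. So $c(wx^-)\neq c(wy^-)$ in every case. Lemma~\ref{Lem:exchange}(b), applied to $x^-$ and $y^-$, gives
$$c(xy)\in\{c(xx^+),c(yy^+)\}.$$
In the same way, Lemma~\ref{Lem:exchange}(c), applied to $x^+$ and $y^+$, gives
$$c(xy)\in\{c(x^-x),c(y^-y)\}.$$
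This is impossible, because the four colors on the right are distinct.

Now fix $x\in L$. Each of the other $2a-1$ sets has at most one color outside $\Gamma_x$, so $|\Gamma|\leq 2a+1$. The last assertion follows from (\ref{eq:count}) and $|N_x|\leq a$.
\end{proof}

When $a$ is as large as (\ref{eq:third}) allows, we need an exact bound.

\begin{lemma}\label{Lem:exact}
If there is a good pair $(C,w)$ with $\nu(C,w)=a\geq 2$ and $m\leq 3a+2$, then $|c(K)|\leq b(n,m)$.
\end{lemma}

\begin{proof}
Write $m=3a+r$, so that $0\leq r\leq 2$. Any pair with $a$ new colors has exactly $a$ blocks and $a$ gaps, and each of its gaps has at most four vertices. In particular, $L$ is the set of all leaves of $(C,w)$. In a gap with leaves $p$ and $q$, a vertex which is neither forward nor backward must come after $p,p^+$ and before $q^-,q$. This needs five vertices. Hence
\begin{equation}\label{eq:types}
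\begin{array}{c}
\mbox{in any pair with $a$ new colors, every vertex}\\
\mbox{of the cycle is forward, backward or new.}
\end{array}
\end{equation}

We show that $|N_x|\leq a-1$ for every tight leaf $x$. This is clear if $\nu(C_x,x)<a$, so let $\nu(C_x,x)=a$. Let $z$ be the outer neighbor of $x$. The color $c(xz)$ differs from both colors of $C_x$ at $z$, because $C$ is PC and $c(wz)\notin c(C)$. By (\ref{eq:types}), $c(xz)$ is one of the $a$ new colors for $(C_x,x)$. It lies in $c(C)$, so it is not in $N_x$, and $|N_x|\leq a-1$.

Let $t$ be the number of loose leaves. Their outer neighbors are distinct, lie in gaps, and are not leaves. So $m\geq 3a+t$, that is, $t\leq r$. By (\ref{eq:count}) and Lemma~\ref{Lem:count},
$$|c(K)|\leq\binom{m-2a}{2}+(2a+1)+a(n-m)+2a(a-1)+t=g(n,m,a)+1+t.$$
Suppose that $|c(K)|>b(n,m)$. By Lemma~\ref{Lem:calc}(b), we have $t=r=2$, and equality holds in all the estimates. Thus
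\begin{equation}\label{eq:equality}
|\Gamma|=2a+1,\qquad \Gamma\cap c(K[U])=\emptyset,\qquad |N_x|=a\mbox{ for both loose leaves }x.
\end{equation}
Moreover, $V(C)$ consists of a set $Z$ of $a$ new vertices, the $2a$ leaves, and the outer neighbors of the two loose leaves. The edges from $w$ to $Z$ have distinct colors, and the two leaves of each gap are consecutive on $C$.

Pairwise intersecting two-element sets either have a common element or have a union of size three. Since $|\Gamma|=2a+1\geq 5$, the sets $\Gamma_x$ have a common color $\gamma$, and their other $2a$ elements are all different. So in each gap the edge between the two leaves has color $\gamma$, and no edge from a leaf to its outer neighbor has color $\gamma$.

\medskip

{\bf Case 1. The loose leaves are both left leaves or both right leaves.}

\medskip

By symmetry, let them be left leaves, with outer neighbors $f,f'\in U$. The predecessors of $f$ and $f'$ are different vertices of $Z$. Lemma~\ref{Lem:exchange}(b) applied to these predecessors gives $c(ff')\in\Gamma$, contrary to (\ref{eq:equality}).

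\medskip

{\bf Case 2. There is a loose left leaf $p$ and a loose right leaf $q$.}

\medskip

The two leaves may or may not lie in the same gap. Put $f=p^-$ and $h=q^+$. Then $f,h\in U$ and $f^-,h^+\in Z$. We first check that $c(qy)\in c(C)$ for every $y\in V(C)\setminus(Z\cup\{q\})$.
\begin{itemize}
\item If $y=h$, then $qy$ is an edge of $C$.
\item If $y=f$ or $y$ is a left leaf, then $c(wy^-)$ is new or equals $c(fp)$. So it differs from $c(wq^-)=\gamma$, and Lemma~\ref{Lem:exchange}(b) applies to $y^-$ and $q^-$.
\item If $y$ is a right leaf, then $y$ is tight. So $y^+$ is new while $h$ is backward, and Lemma~\ref{Lem:exchange}(c) applies to $y^+$ and $h$.
\end{itemize}
Therefore the $a$ colors of $N_q$ appear on the $a$ edges from $q$ to $Z$. In particular $c(qh^+)\in N_q$.

In $C$, replace the path $qhh^+$ by the edge $qh^+$, and replace the edge $f^-f$ by the path $f^-whf$. We obtain a cycle of length $m+1$, and we compare each added edge with its neighbors. The color $c(qh^+)$ is neither in $c(C)$ nor new, so it differs from the colors next to it, also when $h^+=f^-$. The color $c(f^-w)$ is new, and the colors next to it are not. Finally, $c(hf)\notin\Gamma$ by (\ref{eq:equality}), while $c(wh)=c(qh)$ and $c(fp)$ lie in $\Gamma$. So the cycle is PC, a contradiction.
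\end{proof}

\begin{corollary}\label{Coro:good}
Let $m\leq\ell\leq n$ and $s=\lfloor\ell/3\rfloor$. If there is a good pair with $a\geq 2$ new colors, then either $a=s$ and $|c(K)|\leq b(n,\ell)$, or $a<s$ and $|c(K)|\leq g(n,\ell,a)+2a+1$.
\end{corollary}

\begin{proof}
By (\ref{eq:third}) we have $a\leq s$. If $a=s$, then $3s\leq m\leq\ell\leq 3s+2$, and Lemma~\ref{Lem:exact} gives $|c(K)|\leq b(n,m)\leq b(n,\ell)$. If $a<s$, use Lemma~\ref{Lem:count} and Lemma~\ref{Lem:calc}(a).
\end{proof}

Now let $K$ be as in Theorem~\ref{THM:stability}. If $vx$ and $vy$ carry two different private colors of $v$, then the triangle $vxy$ is rainbow. So there is a largest $m$ with $3\leq m\leq\ell$ such that $K$ has a PC $C_m$. For this $m$ there is no PC $C_{m+1}$, and the lemmas above apply. Pairs exist, since $n>m$. Choose a pair $(C,w)$ with $a=\nu(C,w)$ maximum.

\medskip

{\bf Claim.} Every color of $K$ appears on an edge meeting $C$.

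\medskip

\begin{proof}
Suppose not, and let $x$ be an end of an edge whose color appears on no edge meeting $C$. By Lemma~\ref{Lem:rigid}, all edges from $x$ to $C$ have colors in $c(C)$. Hence no private color of $x$ appears on an edge meeting $C$. Let $xy$ and $xy'$ carry two different private colors of $x$. Lemma~\ref{Lem:rigid} applies to both edges, with their ends in either order. Thus every vertex of $C$ is forward or backward for each of $x,y,y'$. Also $y$ and $y'$ have the same set $F$ of forward vertices, and $v\in F$ implies $v^{+4}\in F$.

Next, $v\in F$ implies $v^{+3}\in F$. This is trivial for $m=3$. If $m\geq 4$, $v\in F$ and $v^{+3}\notin F$, then replacing the path $vv^+v^{+2}v^{+3}$ by $vyxy'v^{+3}$ gives a PC $C_{m+1}$. So $F$ is invariant under the rotations of $C$ by three and by four steps, and hence $F=\emptyset$ or $F=V(C)$. After reversing $C$ if necessary, all vertices of $C$ are forward for both $y$ and $x$.

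Write $C=v_0v_1\cdots v_{m-1}v_0$. The color $c(v_{m-1}v_0)=c(v_{m-1}x)$ is not private to $v_0$. As $v_0$ has two private colors, one of them, say $\alpha$, is not in $c(C)$. Let $c(v_0u)=\alpha$. Then $u\notin\{x,y,v_1,v_{m-1}\}$. If $u=v_j$ with $2\leq j\leq m-2$, consider the cycle
$$x\,v_{j-2}v_{j-3}\cdots v_0\,v_jv_{j+1}\cdots v_{m-1}\,y\,x.$$
If $u\notin V(C)$, consider the cycle
$$y\,u\,v_0v_1\cdots v_{m-3}\,x\,y.$$
Both have length $m+1$. Whenever one of these cycles joins $v_i$ to $x$ or $y$, that edge has the color of $v_iv_i^+$, and the other edge at $v_i$ is $v_iv_i^-$ or has color $\alpha$. The colors $\alpha$ and $c(xy)$ are not in $c(C)$. In the second cycle they also differ from $c(yu)$, since they are private to $v_0$ and to $x$ respectively. So in either case we have a PC $C_{m+1}$, a contradiction.
\end{proof}

By the claim, every private color of $w$ appears on an edge from $w$ to $C$, and so is new. Hence $a\geq d\geq 2$. By the claim and the maximality of $a$, the pair $(C,w)$ is good. Theorem~\ref{THM:stability} now follows from Corollary~\ref{Coro:good}.

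\section{Proof of Theorem~\ref{THM:cycle}}

The lower bound is known \cite{MSTV,FGX}, and we include the short verification. In the first coloring of Section 1, a cycle on at least $k$ vertices contains an added vertex, and the last added vertex on the cycle sees one color twice.

In $Q(n,s,r)$, every PC cycle meets $S$, since otherwise its vertex of least index sees one color twice. For the same reason, on a PC path outside $S$ the vertex of least index is an end. If such a path contains $t$ of the vertices $u_1,\ldots,u_r$, then deleting them in order leaves a monochromatic PC path or nothing. So the path has at most $t+2$ vertices. Deleting $S$ from a PC cycle leaves at most $s$ paths, so the cycle has at most $s+2s+r=k-1$ vertices. The numbers of colors in the two colorings are the two terms in the theorem.

For the upper bound, fix $k$ and let $f(n)$ be the maximum in the theorem. We show by induction on $n\geq k-1$ that $|c(K)|\leq f(n)$ if $K$ has no PC $C_k$. For $n=k-1$ we have $|c(K)|\leq\binom{k-1}{2}\leq f(k-1)$. Let $n\geq k$. If some vertex $v$ has at most one private color, then, as $s\geq 1$,
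$$|c(K)|\leq|c(K-v)|+1\leq f(n-1)+1\leq f(n).$$
Otherwise, Theorem~\ref{THM:stability} with $\ell=k-1$ and $d=2$, together with Lemma~\ref{Lem:calc}(c), gives
$$|c(K)|\leq\max\left\{\binom{k-3}{2}+n-k+4,\ b(n,k-1)\right\}.$$
This is at most $f(n)$, because $\binom{k-1}{2}-\binom{k-3}{2}=2k-5\geq 3$. Theorem~\ref{THM:cycle} is proved.

\remark Neither extremal coloring has a PC cycle longer than $k-1$. So the answer is the same if all PC cycles of length at least $k$ are forbidden.

\section{Proof of Theorem~\ref{THM:path}}

The lower bound is from \cite{FGX}. Take a rainbow $K_{k-3}$ and give all other edges one further color. A vertex outside the clique can only be an end of a PC path, so there is no PC $P_k$. In $Q(n,s-1,r)$, the argument of Section 4 shows that a PC path has at most $(s-1)+2s+r=k-1$ vertices. These colorings give the two terms in the theorem.

Suppose that $K$ has no PC $P_k$ and that $|c(K)|$ exceeds both terms. We pass from paths to cycles as Erd\H{o}s and Gallai did \cite{EG}. Form $K^*$ by adding a vertex $z$ and giving its $n$ edges distinct colors not used in $K$. Let a longest PC path of $K$ have $m-1$ vertices, so that $3\leq m\leq k$. Then $K^*$ has a PC $C_m$ through $z$ and has no PC $C_{m+1}$. We apply the lemmas of Sections 2 and 3 to $K^*$.

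Among the pairs $(C,w)$ with $z\in V(C)$, choose one with $a=\nu(C,w)$ maximum. The color $c(wz)$ appears only once in $K^*$, so the pair is mixed. In fact $z$ is new for every vertex outside $C$. By Lemma~\ref{Lem:rigid}, every color therefore appears on an edge meeting $C$. Also $z$ is not a leaf, so it lies on every cycle $C_x$. Hence $(C,w)$ is good.

\medskip

{\bf Case 1. $a\geq 2$.}

\medskip

By Corollary~\ref{Coro:good} with $\ell=k$ and Lemma~\ref{Lem:calc}(c),
$$|c(K)|=|c(K^*)|-n\leq\max\{g(n+1,k,1)+1-n,\ b(n+1,k)-n\}.$$
The two terms on the right equal $\binom{k-3}{2}+1$ and $(s-1)n-\binom{s}{2}+1+r$, a contradiction.

\medskip

{\bf Case 2. $a=1$.}

\medskip

Here $L$ consists of a left leaf $p$ and a right leaf $q$. Put $W=V(C)\setminus\{p,q,z\}$ and $\Lambda=c(K)\setminus c(K[W])$. For any pair whose cycle contains $z$, the only new color is the one on the edge to $z$. So $R$, $N_p$ and $N_q$ contain no color of $K$. By (\ref{eq:cover}) and Lemma~\ref{Lem:count}, we have $\Lambda\subseteq\Gamma$ and $|\Gamma|\leq 3$. Thus
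$$|c(K)|\leq\binom{m-3}{2}+3.$$
If $m<k$, this is at most $\binom{k-4}{2}+3\leq\binom{k-3}{2}+1$. If $m=k=6$, it is at most $n$, which is the second term in the theorem. Therefore $m=k\geq 7$ and $|W|=k-3\geq 4$. For $k=7$ the second term is $n+1\geq 8$. So our assumption on $|c(K)|$ gives
\begin{equation}\label{eq:many}
|c(K)|\geq\binom{|W|}{2}+2,\qquad\mbox{and}\qquad |c(K)|\geq\binom{|W|}{2}+3\ \mbox{ if }|W|=4.
\end{equation}
In particular $|\Lambda|\in\{2,3\}$.

Let $T=\{p,q,w\}$. We find a PC path $xx'u$ with $x,x'\in T$ and $u\in W$, such that $c(x'u)\in\Lambda$ if $|\Lambda|=3$. If $|\Lambda|=3$, then $\Lambda=\Gamma$. So $c(p^-p)$ is a color of $K$, and $p^-\neq z$. As $z$ is the only new vertex, $p^-$ is forward and lies in $W$. Since $c(wp)=c(pp^+)$, the path $wpp^-$ is as required. Now let $|\Lambda|=2$, and suppose that there is no such path. Then each vertex of $T$ sees a single color in $K[T\cup W]$, so all edges of $K[T\cup W]$ meeting $T$ have the same color. But both colors of $\Lambda$ appear on such edges, a contradiction.

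Take a representing graph of $K[W]$, and delete its edge of color $c(x'u)$ if it has one. The resulting graph $G$ has at least $|c(K)|-3$ edges, for either value of $|\Lambda|$. By (\ref{eq:many}), $G$ misses at most one edge, and $G$ is complete if $|W|=4$. So some vertex $u'\neq u$ is adjacent in $G$ to all others, and $G-u'$ has a Hamilton cycle. Start at $u$, go through all vertices of this cycle in either direction, and then move to $u'$. This gives two Hamilton paths of $G$ from $u$ to $u'$ whose last edges have different colors.

Let $y$ be the vertex of $T\setminus\{x,x'\}$. On one of the two paths, the last edge does not have color $c(u'y)$. Adding $xx'u$ at its beginning and $u'y$ at its end gives a PC path on $|W|+3=k$ vertices. This contradiction proves Theorem~\ref{THM:path}.

\appendix
\section{Proof of Lemma~\ref{Lem:calc}}

\begin{proof}
(a) For $j\geq 3a$ we have $g(n,j+1,a)-g(n,j,a)=j-3a\geq 0$.

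(b) Since $\ell-2s=s+r$,
$$g(n,\ell,s)=\binom{s+r}{2}+s(n-s-r)=sn-\binom{s+1}{2}+\binom{r}{2}.$$
So the difference is $1+r-\binom{r}{2}$, which equals $1,2,2$ for $r=0,1,2$.

(c) As a function of $a$, the expression $g(n,\ell,a)$ is a quadratic polynomial with leading coefficient $4$. Hence $g(n,\ell,a)+4(a-1)(s-a)$ is linear in $a$, and it agrees with $g(n,\ell,a)$ at $a=1$ and at $a=s$. For $2\leq a<s$ we have $4(a-1)(s-a)\geq 4(a-1)\geq 2a$. Therefore
$$g(n,\ell,a)+2a\leq\max\{g(n,\ell,1),g(n,\ell,s)\}.$$
Adding $1$ to both sides and using (b) gives (c).
\end{proof}

\end{document}
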